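\documentclass[10pt,a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{mathtools,amssymb}
\usepackage[margin=24mm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\slie}[1]{\mathfrak{sl}_{#1}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\Dst}{D^{\mathrm{st}}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\ad}{ad}
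\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mthm}{Main Result}

\begin{document}

\title{Inverse reduction for hook-type W-algebras by a gauge transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fehily proved that each non-principal hook-type $\slie{n+1}$ W-algebra embeds into the next one
tensored with free fields, and that at generic levels the image is the kernel of a screening
operator. We give a short proof of both statements, valid at every level. We let the character
that defines the BRST complex have bosonic ghosts as coefficients. The resulting complex computes
the first W-algebra. Once one ghost is inverted, a gauge transformation makes the character
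constant, and the complex then computes the second W-algebra tensored with free fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Quantum hamiltonian reduction attaches a W-algebra $\sW^{\kk}(\g,f)$ to a simple Lie algebra $\g$,
a level $\kk$ and a nilpotent element $f\in\g$ \cite{KRW,KW}. An \emph{inverse reduction} embeds one
such algebra into the tensor product of free fields with the W-algebra of a larger nilpotent orbit.
The first example, for $\slie{2}$, is due to Semikhatov \cite{Sem} and was developed by
Adamovi\'c \cite{Ada}. The $\slie{3}$ cases followed in \cite{AKR,ACG} and the subregular
$\slie{n+1}$ case in \cite{FehSub}.

All of these concern the \emph{hook-type} algebras
\[
  \sW_m=\sW^{\kk}(\slie{n+1},f^{(m)}),\qquad 1\le m\le n+1,
\]
where $f^{(m)}$ has Jordan type $(n-m+2,1^{m-1})$. They run from the principal W-algebra $\sW_1$
to the affine vertex algebra $\sW_{n+1}$. Fehily constructed an inverse reduction for each
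consecutive pair \cite[Thms.~4.8--4.10]{Feh}. His proof starts from Genra's description of
W-algebras at generic levels by screening operators \cite{Gen}. It introduces a nonlinear change
of free-field variables, verifies its operator product expansions and its effect on each screening
operator, and reaches the other noncritical levels by specialisation.

The screening method has since been applied to further orbits in \cite{CFLN,FFFN,FKN} and in work
of Fasquel and Nakatsuka (see the account in \cite[Sec.~1]{GJ}). Butson and Nair \cite{BN} gave a
different proof, covering all of type A at generic level. It rests on the geometry of equivariant
Slodowy slices and on a deformation theory for chiral quantisations.

The purpose of this paper is to prove Fehily's theorem directly from the definition of a
W-algebra. Write $E_{ij}$ for the matrix units and $\beta_j,\gamma_j$ for bosonic ghosts. In the
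BRST complex of $\sW_{m-1}$, we replace the nilpotent element with the field
\begin{equation}\label{eq:idea}
  f^{(m)}+\beta_1(z)E_{m1}+\dots+\beta_{m-1}(z)E_{m,m-1}.
\end{equation}
The ghosts cancel the $m-1$ constraints that distinguish $\sW_{m-1}$ from $\sW_m$, so the
cohomology is $\sW_m$. If $\beta_1$ is made invertible, then column operations turn the row
$(\beta_1,\dots,\beta_{m-1})$ into $(1,0,\dots,0)$, and the cohomology becomes $\sW_{m-1}$
tensored with free fields. The column operations are the exponential of a zero mode followed by a
rescaling of the root vectors, so there is little to check. The construction needs no free-field
realisation of a W-algebra, no theorem on reduction by stages and no assumption on the level.

Several ingredients have earlier sources. The ghost that we bosonise and the representative
$\bar f$ below are those chosen in \cite{Feh}. Separating the extra constraints is the starting
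point of reduction by stages \cite{MR,GJ}. Restricting to the characters with invertible first
coordinate is the geometric picture of \cite{BN}. Automorphisms of the BRST complex were used for a
different purpose by Arakawa, Creutzig and Feigin \cite{ACF}. Lemmas~\ref{lem:small}
and~\ref{lem:miura} adapt standard arguments from \cite{dBT,KW,Ara}, and we include their proofs.
What we add is the complex defined by \eqref{eq:idea} and its two descriptions.

\subsection{Outline}
Section~\ref{sec:W} recalls the BRST complex and allows its character to have coefficients in a
vertex algebra. Section~\ref{sec:inverse} constructs the embedding. Here $\Pi$ is the half-lattice
vertex algebra and $\sB$ is the bosonic ghost system.

\begin{mthm}[Theorem~\ref{thm:embedding}]
For every $\kk\in\CC$ and $2\le m\le n+1$, there is an embedding of vertex algebras
\[
  \sW^{\kk}(\slie{n+1},f^{(m)})\hookrightarrow
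  \sW^{\kk}(\slie{n+1},f^{(m-1)})\otimes\Pi\otimes\sB^{\otimes(m-2)}.
\]
\end{mthm}

The case $m=n+1$ embeds the affine vertex algebra into the minimal W-algebra tensored with free
fields. Section~\ref{sec:screening} identifies the image in the form given in \cite{Feh}, without
the hypothesis that $\kk$ is generic.

\begin{mthm}[Theorem~\ref{thm:image}]
For every $\kk\in\CC$, the image of this embedding is $\ker\int\ee^{A_m}(z)\,\dd z$, where $A_m$ is
the field \eqref{eq:A} and the operator acts through the Wakimoto realisation of
$\sW^{\kk}(\slie{n+1},f^{(m-1)})$.
\end{mthm}

Section~\ref{sec:outlook} notes what is left open, and Appendix~\ref{app:sl2} works out the case
of $\slie{2}$.

\section{The vertex algebra \texorpdfstring{$\sW^{\kk}(\slie{n+1},f^{(m)})$}{Wk(sln+1,fm)}}
\label{sec:W}

Throughout, $\kk\in\CC$ is arbitrary, $N=n+1$, $\g=\slie{N}$, $\h$ is the diagonal subalgebra and
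$\inner{x}{y}=\tr(xy)$. We identify a state $a$ with its field $a(z)=\sum_s a_{(s)}z^{-s-1}$ and
usually omit tensor symbols. The zero mode $a_{(0)}$ is a derivation, and
$[a_{(0)},b_{(0)}]=(a_{(0)}b)_{(0)}$.

\subsection{Quantum hamiltonian reduction}\label{sec:qhr}
Fix $1\le m\le N$ and put $f^{(m)}=\sum_{i=m}^{n}E_{i+1,i}$. The rule
\[
  \deg E_{ij}=\max(j,m)-\max(i,m)
\]
defines an even good grading $\g=\bigoplus_j\g_j$ for $f^{(m)}$. It is the one used in
\cite[Sec.~3.2]{Feh}; other good gradings give isomorphic W-algebras \cite{AKM,GJ}. The subalgebra
$\uu=\uu_m=\g_{>0}$ is spanned by the $E_{ij}$ with $i<j$ and $j>m$.

Let $\sF_m$ be the vertex superalgebra generated by odd fields $\varphi_u$ and $\psi_y$, linear in
$u\in\uu$ and $y\in\g_{<0}$, whose only singular operator product expansions (OPEs) are
$\varphi_u(z)\psi_y(w)\sim\inner{u}{y}/(z-w)$. We set $\varphi_v=0$ for $v\in\g_{\le0}$, and
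abbreviate $\varphi_{E_{ij}}$ and $\psi_{E_{ij}}$ to $\varphi_{ij}$ and $\psi_{ij}$. Choose dual
bases $\{u_a\}$ of $\uu$ and $\{u^a\}$ of $\g_{<0}$, write $\psi^a=\psi_{u^a}$, and put
\[
  \sC_m=\sV^{\kk}(\g)\otimes\sF_m,\qquad
  Q_m=\sum_a u_a\psi^a-\frac12\sum_{a,b}\varphi_{[u_a,u_b]}\psi^a\psi^b,\qquad
  \Dst=(Q_m)_{(0)}.
\]
The cohomological grading, or \emph{charge}, is $+1$ on $\psi_y$ and $-1$ on $\varphi_u$. By
definition,
\[
  \sW_m=H^0(\sC_m,D_m),\qquad D_m=\Dst+(\psi_{f^{(m)}})_{(0)}.
\]
The word \emph{degree} will refer to the grading of $\sC_m$ in which $v$, $\varphi_v$ and $\psi_v$
have the degree of $v\in\g$. It is preserved by $\Dst$.

For $v\in\g$, let $\hat v=v+\sum_a\no{\varphi_{[v,u_a]}\psi^a}$. We use the following standard
consequences of Wick's theorem \cite[Sec.~2]{KW}. First, $(\Dst)^2=0$. For $u,u'\in\uu$,
$v\in\g_{\le0}$ and $y\in\g_{<0}$,
\begin{gather}
  \hat u(z)\varphi_{u'}(w)\sim\frac{\varphi_{[u,u']}(w)}{z-w},\qquad
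  \hat v(z)\psi_y(w)\sim\frac{\psi_{[v,y]}(w)}{z-w},\label{eq:ope}\\
  \Dst\varphi_u=\hat u,\qquad
  \Dst\psi_y=-\frac12\sum_{a,b}\inner{y}{[u_a,u_b]}\psi^a\psi^b,\label{eq:dghost}\\
  \Dst\hat v=\sum_a\no{\psi^a\,\widehat{[u_a,v]_{\le0}}}
  +(\text{a linear combination of the }\partial\psi^a),\label{eq:dcurrent}
\end{gather}
where the subscript $\le0$ denotes projection to $\g_{\le0}$. Comparing degrees shows that $\Dst$
annihilates $\psi_y$ for $y\in\g_{-1}$ and $\hat v$ for $v\in\g_0$. Finally, the $\hat v$ with
$v\in\g_{\le0}$ generate a universal affine vertex algebra $\sR_m$ of $\g_{\le0}$. Its level is the
form that vanishes against $\g_{<0}$ and is given on $\g_0$ by
\begin{equation}\label{eq:level}
  \kk\inner{v}{v'}+\tr_{\uu}(\ad v\,\ad v').
\end{equation}
Together with the $\psi_y$, these fields freely generate a subalgebra $\sC_m^-$. It has no negative
charges, and its charge-zero part is $\sR_m$.

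\subsection{Reduction with coefficients}
Let $\sM$ be a vertex algebra. By a \emph{character} we mean an element
\[
  Y=\sum_i b_i\psi_{y_i}\in\sC_m\otimes\sM,
\]
where $y_i\in\g_{-1}$ and the $b_i\in\sM$ have regular OPEs with themselves and each other. Since
$\Dst Y=0$ and $Y_{(0)}Y=0$, the operator $D^Y=\Dst+Y_{(0)}$ is a differential on $\sC_m\otimes\sM$.

\begin{lemma}\label{lem:small}
For every character $Y$, inclusion induces an isomorphism of vertex algebras
\[
  \ker\bigl(D^Y|_{\sR_m\otimes\sM}\bigr)\cong H^0(\sC_m\otimes\sM,D^Y).
\]
\end{lemma}

\begin{proof}
Write $D=D^Y$. By \eqref{eq:dghost} and \eqref{eq:dcurrent}, $\sC_m^-\otimes\sM$ is a subcomplex. We
have $D\varphi_u=\hat u+\sum_i\inner{u}{y_i}b_i$, so \eqref{eq:ope} gives the first of the OPEs
\[
  (D\varphi_u)(z)\,\varphi_{u'}(w)\sim\frac{\varphi_{[u,u']}(w)}{z-w},\qquad
  (D\varphi_u)(z)\,(D\varphi_{u'})(w)\sim\frac{(D\varphi_{[u,u']})(w)}{z-w},
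\]
and the second follows by applying $D$. The negative modes of the $\varphi_u$ and $D\varphi_u$
therefore span a Lie superalgebra $\mathfrak k$. The differential $[D,-]$ maps its odd part
isomorphically onto its even part. Hence $U(\mathfrak k)$, which as a complex is the symmetric
algebra of $\mathfrak k$, has cohomology $\CC$.

The action $U(\mathfrak k)\otimes(\sC_m^-\otimes\sM)\to\sC_m\otimes\sM$ is a chain map. It is
bijective by the PBW theorem. Indeed, an ordered monomial in the negative modes of
$\varphi_u,D\varphi_u,\hat v,\psi_y$, applied to $\sM$, equals the same monomial in
$\varphi_u,u,v,\psi_y$ up to terms of lower PBW order in $\sV^{\kk}(\g)$. By the K\"unneth formula,
$\sC_m^-\otimes\sM$ has the same cohomology as $\sC_m\otimes\sM$. It has no negative charges, so its
zeroth cohomology is the stated kernel.
\end{proof}

Our unipotent gauge transformations come from the next lemma.

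\begin{lemma}\label{lem:exp}
Suppose that $\sM$ is $\ZZ_{\ge0}$-graded by conformal weight. Let $\xi=\sum_j q_j\hat v_j$, where
the $q_j\in\sM$ have weight zero and the $v_j\in\g_0$ are strictly upper triangular. Then
$\exp\xi_{(0)}$ is an automorphism of $\sC_m\otimes\sM$ that commutes with $\Dst$.
\end{lemma}

\begin{proof}
Give $v$ and $\varphi_u$ conformal weight one and $\psi_y$ conformal weight zero. The derivation
$\xi_{(0)}$ preserves the total conformal weight and strictly raises the height of the $\h$-weight
in $\sC_m$. The conformal weight spaces of $\sC_m$ are finite-dimensional, so the height is bounded
at each total conformal weight. Thus $\xi_{(0)}$ is locally nilpotent and its exponential is an
automorphism. It commutes with $\Dst$ because $\Dst\xi=0$.
\end{proof}

\subsection{Free fields}
The ghost system $\sB$ is generated by even fields $\beta,\gamma$ with
$\beta(z)\gamma(w)\sim-1/(z-w)$. The half-lattice vertex algebra $\Pi$ \cite{BDT} is generated by
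$c$, $d$ and $\ee^{jc}$ for $j\in\ZZ$. Its defining relations are $\ee^0=1$,
$\ee^{ic}\ee^{jc}=\ee^{(i+j)c}$, $\partial\ee^{jc}=jc\,\ee^{jc}$ and the OPEs
\[
  c(z)d(w)\sim\frac{2}{(z-w)^2},\qquad d(z)\ee^{jc}(w)\sim\frac{2j\,\ee^{jc}(w)}{z-w},
\]
all others being regular. Bosonisation \cite{FMS} is the embedding $\sB\hookrightarrow\Pi$ given by
$\beta\mapsto\ee^c$ and $\gamma\mapsto\frac12\no{(c+d)\ee^{-c}}$. Its image is
\begin{equation}\label{eq:fms}
  \sB=\ker\int\ee^{(c+d)/2}(z)\,\dd z\subset\Pi.
\end{equation}

\section{Inverse reduction}\label{sec:inverse}

Fix $2\le m\le N$. Let $\sG=\sB^{\otimes(m-1)}$, with generators $\beta_j,\gamma_j$ for
$1\le j\le m-1$. Bosonising the first factor, so that $\beta_1=\ee^c$, gives
\[
  \sG\subset\sG^\times=\Pi\otimes\sB^{\otimes(m-2)}.
\]
In the grading that defines $\sC_{m-1}$, both $f^{(m)}$ and the $E_{mj}$ with $j<m$ have degree
$-1$. We therefore have the character
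\[
  Y=\psi_{f^{(m)}}+\sum_{j=1}^{m-1}\beta_j\psi_{mj}\in\sC_{m-1}\otimes\sG.
\]
We compute the cohomology of $D^Y$ with coefficients in $\sG$, and then in $\sG^\times$.

\subsection{Before bosonisation}

\begin{proposition}\label{prop:before}
There is an isomorphism of vertex algebras $\sW_m\cong H^0(\sC_{m-1}\otimes\sG,D^Y)$.
\end{proposition}

\begin{proof}
The Lie algebra $\uu_{m-1}$ is the direct sum of its ideal $\uu_m$ and the abelian subalgebra
spanned by the $E_{jm}$ with $j<m$. Hence $\sC_{m-1}=\sC_m\otimes\sF'$, where $\sF'$ is generated by
the $\varphi_{jm}$ and $\psi_{mj}$. Let $P_j$ be the current $\hat E_{jm}$ of $\sC_m$. Then
$Q_{m-1}=Q_m+\sum_jP_j\psi_{mj}$, and so
\[
  D^Y=D_m+\Bigl(\sum_j(\beta_j+P_j)\psi_{mj}\Bigr)_{(0)}.
\]
In the grading that defines $\sC_m$, the $E_{jm}$ have degree zero. They commute with each other
and with $f^{(m)}$. Thus $P_i(z)P_j(w)\sim0$ and $D_mP_j=0$.

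Let $\eta=\sum_j\gamma_jP_j$. By Lemma~\ref{lem:exp}, with the $\gamma_j$ of weight zero,
$\Phi=\exp\eta_{(0)}$ is an automorphism of $\sC_m\otimes\sG$, which we extend by the identity on
$\sF'$. It commutes with $D_m$ because $D_m\eta=0$. Also $\eta_{(0)}\beta_j=P_j$ and
$\eta_{(0)}P_j=0$, so $\Phi(\beta_j)=\beta_j+P_j$. Therefore
\[
  D^Y=\Phi\,(D_m+\delta)\,\Phi^{-1},\qquad \delta=\Bigl(\sum_j\beta_j\psi_{mj}\Bigr)_{(0)}.
\]
The operator $\delta$ acts only on $\sF'\otimes\sG$. This space is the free supercommutative algebra
on the negative modes of its generators, and $\delta$ is the Koszul differential that pairs them by
$\varphi_{jm}\mapsto\beta_j$ and $\gamma_j\mapsto-\psi_{mj}$. Its cohomology is $\CC$. By the
K\"unneth formula, the vertex algebra map $x\mapsto\Phi(x\otimes1)$ induces the required
isomorphism.
\end{proof}

\subsection{After bosonisation}
From now on, degrees and hatted currents refer to $\sC=\sC_{m-1}$, and we write $\sR=\sR_{m-1}$ and
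$\uu=\uu_{m-1}$. Let $\omega\in\h$ be the $(m-1)$th fundamental coweight. Then
$[\omega,E_{ij}]=\lambda(E_{ij})E_{ij}$, where $\lambda(E_{ij})$ is $1$ if $i<m\le j$, is $-1$ if
$j<m\le i$, and is $0$ otherwise. For $h=\operatorname{diag}(h_1,\dots,h_N)\in\h$,
\begin{equation}\label{eq:trace}
  \tr_{\uu}(\ad\omega\,\ad h)=\sum_{i<m\le j}(h_i-h_j)=N\inner{\omega}{h}.
\end{equation}
By \eqref{eq:level}, $\hat\omega$ is a Heisenberg field of level
$\kappa=(\kk+N)\inner{\omega}{\omega}$. The next lemma is spectral flow along $\omega$, with the
field $\ee^c$ in place of the coordinate $z$.

\begin{lemma}\label{lem:torus}
There is an automorphism $T$ of $\sC\otimes\Pi$ that fixes $c$ and every $\ee^{jc}$ and satisfies
\[
  T(x)=x\,\ee^{\lambda(v)c}\quad(x=v,\ \varphi_v,\ \psi_v),\qquad
  T(h)=h+\kk\inner{\omega}{h}c,\qquad T(d)=d-2\hat\omega-\kappa c,
\]
for off-diagonal matrix units $v$ and $h\in\h$. It fixes $Q_{m-1}$ and restricts to an automorphism
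of $\sR\otimes\Pi$, with
\begin{equation}\label{eq:That}
  T(\hat v)=\hat v\,\ee^{\lambda(v)c},\qquad T(\hat h)=\hat h+(\kk+N)\inner{\omega}{h}c.
\end{equation}
\end{lemma}

\begin{proof}
We have $\ee^{ic}(z)\ee^{jc}(w)=\bigl(1+i(z-w)c(w)+\cdots\bigr)\ee^{(i+j)c}(w)$. So the exponentials
are compatible with every simple pole among the generators of $\sC$. The double pole of
$E_{ij}(z)E_{ji}(w)$ produces the extra simple pole $\kk\lambda(E_{ij})c$, which is the shift
prescribed for $E_{ii}-E_{jj}$. The field $T(d)$ has regular OPEs with all the $T(x)$ and $T(h)$,
because the contributions of $d$ and $-2\hat\omega$ cancel. Its OPE with itself is
$(4\kappa-4\kappa)/(z-w)^2=0$, and its OPEs with $c$ and $\ee^{jc}$ are those of $d$. Hence $T$ is an
endomorphism.

For matrix units $u$ and $y$, the same expansion gives
\[
  T(\no{\varphi_u\psi_y})=\no{\varphi_u\psi_y}\,\ee^{(\lambda(u)+\lambda(y))c}
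  +\lambda(u)\inner{u}{y}c.
\]
With \eqref{eq:trace}, this yields \eqref{eq:That}. In particular
$T(\hat\omega)=\hat\omega+\kappa c$, so replacing $\omega$ with $-\omega$ defines the inverse of $T$.
Both maps preserve $\sR\otimes\Pi$. Finally, write $Q_{m-1}$ in the basis of matrix units. In each
term, the factors have no contractions and their values of $\lambda$ sum to zero, so $T$ fixes it.
\end{proof}

Extend $T$ by the identity on $\sB^{\otimes(m-2)}$. Give $\ee^{\pm c}$ and the $\beta_j$ weight zero,
and $c$, $d$ and the $\gamma_j$ weight one. By Lemma~\ref{lem:exp}, we may define an automorphism of
$\sC\otimes\sG^\times$ by
\begin{equation}\label{eq:Psi}
  \Psi=T\circ\exp\xi_{(0)},\qquad \xi=\sum_{j=2}^{m-1}\beta_j\ee^{-c}\hat E_{1j}.
\end{equation}
It commutes with $\Dst$, preserves degrees and restricts to an automorphism of
$\sR\otimes\sG^\times$.

Let $\bar f=f^{(m)}+E_{m1}$. The permutation matrix that exchanges $1$ and $m-1$ preserves the
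grading and conjugates $f^{(m-1)}$ to $\bar f$. By Lemma~\ref{lem:small} with $\sM=\CC$, we may
therefore identify $\sW_{m-1}$ with the kernel of $\bar D=\Dst+(\psi_{\bar f})_{(0)}$ on $\sR$.

\begin{proposition}\label{prop:after}
The automorphism $\Psi$ maps $\ker\bigl(D^Y|_{\sR\otimes\sG^\times}\bigr)$ isomorphically onto
$\sW_{m-1}\otimes\sG^\times$.
\end{proposition}

\begin{proof}
For $2\le j,l\le m-1$, we have $[E_{1j},E_{m1}]=-E_{mj}$ and $[E_{1j},E_{ml}]=[E_{1j},f^{(m)}]=0$.
By \eqref{eq:ope}, it follows that $\xi_{(0)}Y=-\sum_{j\ge2}\beta_j\psi_{mj}$ and
$\xi_{(0)}^2Y=0$. Since $\lambda(E_{m1})=-1$ and $\omega$ commutes with $f^{(m)}$,
\[
  \Psi(Y)=T\bigl(\psi_{f^{(m)}}+\ee^c\psi_{m1}\bigr)=\psi_{f^{(m)}}+\psi_{m1}=\psi_{\bar f}.
\]
Hence $\Psi D^Y\Psi^{-1}=\bar D$, and $\bar D$ acts only on the factor $\sC$.
\end{proof}

\subsection{From hook-type to hook-type}

\begin{theorem}\label{thm:embedding}
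For every $\kk\in\CC$ and $2\le m\le n+1$, there is an embedding of vertex algebras
\[
  \iota\colon\sW_m\hookrightarrow\sW_{m-1}\otimes\Pi\otimes\sB^{\otimes(m-2)}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:before}, Lemma~\ref{lem:small} and Proposition~\ref{prop:after},
\begin{equation}\label{eq:iota}
  \sW_m\cong\ker\bigl(D^Y|_{\sR\otimes\sG}\bigr)\subset
  \ker\bigl(D^Y|_{\sR\otimes\sG^\times}\bigr)
  \xrightarrow[\ \sim\ ]{\Psi}\sW_{m-1}\otimes\sG^\times.
\end{equation}
We take $\iota$ to be this composite.
\end{proof}

Composing these embeddings gives the following.

\begin{corollary}
For every $\kk\in\CC$ and $1\le m\le m'\le n+1$, there is an embedding
\[
  \sW_{m'}\hookrightarrow\sW_m\otimes\Pi^{\otimes(m'-m)}\otimes
  \sB^{\otimes\frac12(m'-m)(m+m'-3)}.
\]
\end{corollary}

\section{The screening operator}\label{sec:screening}

By \eqref{eq:fms} and \eqref{eq:iota}, the image of $\iota$ is already the kernel of a single
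operator, namely $\int\ee^{(c+d)/2}(z)\,\dd z\circ\Psi^{-1}$. In \cite{Feh}, this operator is written
in the Wakimoto realisation of $\sW_{m-1}$. We now check that passing to that realisation does not
change its kernel.

\subsection{Wakimoto realisation}
Let $\sR=\bigoplus_{j\le0}\sR^j$ be the decomposition by degree. The projection
$\mu\colon\sR\to\sR^0$ is a homomorphism of vertex algebras. By \eqref{eq:level}, $\sR^0$ is the
tensor product of $\sV^{\kk+N-m+1}(\slie{m-1})$ and the level-$(\kk+N)$ Heisenberg algebra of the
centre of $\g_0$. The Wakimoto realisation of the first factor is injective at every level
\cite[Secs.~6.2 and~7.1]{Fre}. It gives an embedding
\[
  \rho\colon\sR^0\hookrightarrow\sK=\sV^{\kk+N}(\h)\otimes\bigotimes_{1\le i\le l\le m-2}\sB_{i,l}.
\]
As in \cite{Feh}, $\gamma_{i,l}$ corresponds to the $(i,l+1)$ entry of an upper unitriangular
matrix. Left multiplication by $E_{1j}$ then gives
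\[
  \rho(\hat E_{1j})=\beta_{1,j-1}+\sum_{l=j}^{m-2}\gamma_{j,l}\beta_{1,l},
  \qquad\text{while}\qquad\rho(\hat\omega)=\omega.
\]
The restriction of $\rho\mu$ to $\sW_{m-1}$ is its Wakimoto realisation \cite[Sec.~4.5]{Gen}. We
extend $\rho$ and $\mu$ by the identity on $\sG^\times$.

The formula \eqref{eq:Psi} also defines an automorphism $\Psi_\sK$ of $\sK\otimes\sG^\times$. Here
$\xi$ is replaced with $\rho(\xi)$, whose zero mode is locally nilpotent because heights in $\sK$
are bounded above at each conformal weight. The map $T$ is replaced with the change of Heisenberg
basis
\[
  h\mapsto h+(\kk+N)\inner{\omega}{h}c\quad(h\in\h),\qquad d\mapsto d-2\omega-\kappa c,
\]
which fixes the other generators. The currents of $\slie{m-1}$ are realised using only ghosts and
Heisenberg fields orthogonal to $\omega$. So \eqref{eq:That} shows that
\begin{equation}\label{eq:intertwine}
  \Psi_\sK\circ\rho\mu=\rho\mu\circ\Psi\quad\text{on }\sR\otimes\sG^\times.
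\end{equation}

We have $\xi_{(0)}d=2\xi$, $\xi_{(0)}c=\xi_{(0)}\xi=0$ and $T(\xi)=\xi$. Hence $\Psi_\sK$ sends
$\frac12(c+d)$ to
\begin{equation}\label{eq:A}
  A_m=\frac12\bigl(1-(\kk+N)\inner{\omega}{\omega}\bigr)c+\frac12d-\omega
  +\sum_{j=2}^{m-1}\beta_j\ee^{-c}\Bigl(\beta_{1,j-1}+\sum_{l=j}^{m-2}\gamma_{j,l}\beta_{1,l}\Bigr).
\end{equation}
This is the field $A_m$ of \cite[Thm.~4.9]{Feh}, where $\beta_j$ is called $\beta_{j,m-1}$ and the
sums over roots list each term twice. The tilded fields of \cite{Feh} are the images of the
generators under $\Psi_\sK^{-1}$. As there, $\ee^{A_m}$ means the bosonisation screening field in
the new variables, that is $\ee^{A_m}(z)=\ee^{(c+d)/2}(z)\circ\Psi_\sK^{-1}$.

\subsection{The image}
We need the fact that underlies the injectivity of the Miura map (compare \cite{Ara}).

\begin{lemma}\label{lem:miura}
The operator $\Dst$ is injective on $\sR^j$ for every $j<0$.
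\end{lemma}

\begin{proof}
Let $w\in\sR^j$ be nonzero with $\Dst w=0$, and let $\sigma$ be its leading PBW symbol. View $\sigma$
as a polynomial function on $\g_{\ge0}[[t]]$ by identifying $\hat v_{(-p)}$ with
$X\mapsto\Res_t t^{-p}\inner{v}{X}$. For $s\ge0$, consider the coefficient of $\psi^a_{(-s-1)}$ in
$\Dst w$. By \eqref{eq:dcurrent}, its part of the same PBW order as $\sigma$ is, up to sign, the
derivative of $\sigma$ along the vector field $X\mapsto[u_at^s,X]$. All these derivatives therefore
vanish.

If $\ad X(0)$ is invertible on $\uu$, then $[\uu[[t]],X]=\uu[[t]]$. This is a nonempty Zariski-open
condition on $X$. Hence $\sigma$ is constant along $\uu[[t]]$. It thus involves only currents from
$\g_0$, so $j=0$.
\end{proof}

\begin{theorem}\label{thm:image}
For every $\kk\in\CC$, the image of $\iota$ is the kernel of $\int\ee^{A_m}(z)\,\dd z$, acting on
$\sW_{m-1}\otimes\Pi\otimes\sB^{\otimes(m-2)}$ through the Wakimoto realisation $\rho\mu$.
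\end{theorem}

\begin{proof}
Let $x\in\sW_{m-1}\otimes\sG^\times$, and write $\Psi^{-1}(x)=\sum_{j\le0}w_j$ with
$w_j\in\sR^j\otimes\sG^\times$. By \eqref{eq:iota}, $x$ lies in the image of $\iota$ if and only if
every $w_j$ lies in $\sR^j\otimes\sG$. By \eqref{eq:fms}, \eqref{eq:intertwine} and the injectivity
of $\rho$, the screening operator annihilates $\rho\mu(x)$ if and only if $w_0\in\sR^0\otimes\sG$.

It remains to show that $w_{j+1}\in\sR^{j+1}\otimes\sG$ implies $w_j\in\sR^j\otimes\sG$ for $j<0$.
Since $\Psi^{-1}(x)$ is $D^Y$-closed and $Y$ has degree $-1$,
\[
  \Dst w_j=-Y_{(0)}w_{j+1}\in\sC\otimes\sG.
\]
The operator $\Dst$ acts only on the first tensor factor, where it is injective by
Lemma~\ref{lem:miura}. So $w_j$ has zero image in $\sR^j\otimes(\sG^\times/\sG)$, as required.
\end{proof}

\section{Outlook}\label{sec:outlook}

The hook-type assumption enters through two facts: the extra constraints form an abelian Lie
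algebra, and the Levi subgroup fixing $f^{(m)}$ can move each of its characters with nonzero first
coordinate to a fixed one. We have not examined how far the argument extends to the other orbits
treated in \cite{BN}. As in \cite{Feh}, our results concern universal W-algebras, and we do not
determine when $\iota$ descends to the simple quotients.

\appendix
\section{Explicit expressions}\label{app:sl2}

Take $n=1$ and $m=2$, with the standard basis $e,h,f$ of $\slie{2}$. There is one pair of fermions
$\varphi,\psi$, and we have $D^Y=((e+\beta)\psi)_{(0)}$ and $\hat h=h+2\no{\varphi\psi}$. The
automorphism $\Phi=\exp(\gamma e)_{(0)}$ sends $e$, $h$ and $f$ to
\[
  e,\qquad h-2\gamma e,\qquad f+\gamma h+\kk\,\partial\gamma-\gamma^2e.
\]
Adding the coboundaries of $-\varphi$, $2\gamma\varphi$ and $\gamma^2\varphi$ gives the
representatives in $\sR\otimes\sB$:
\[
  -\beta,\qquad \hat h+2\no{\beta\gamma},\qquad
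  f+\gamma\hat h+\kk\,\partial\gamma+\no{\beta\gamma^2}.
\]
Here $\xi=0$, so $\Psi=T$. Put $\nu=\frac12d-\frac{\kk}{4}c$, and let
$S=f-\frac14\no{\hat h\hat h}-\frac{\kk+1}{2}\partial\hat h$ be the generator of $\sW_1$. Then
\[
  \iota(e)=-\ee^c,\qquad \iota(h)=d+\frac{\kk}{2}c,\qquad
  \iota(f)=\bigl(S+\nu_{(-1)}^2+(\kk+1)\nu_{(-2)}\bigr)\ee^{-c}.
\]
Up to the signs of $e$ and $f$, this is the realisation of \cite{Sem,Ada}.

\end{document}
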